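\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\bareta}{\overline{\eta}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.} }

\begin{document}

\title{The positive energy theorem for Horndeski gravity at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

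\begin{abstract}
We prove the spacetime positive energy theorem $E\ge|P|$ for Horndeski
theories of gravity, including Einstein-scalar-Gauss-Bonnet gravity, in the
weakly coupled regime. These theories violate the dominant energy condition
at any coupling strength. Our only smallness assumption is a pointwise bound
on the curvature and on the derivatives of the scalar field, in units set by
the couplings. The data may have any size and topology and may contain black
holes. Data with zero energy are slices of Minkowski space. The proof rests on
a null structure of the Horndeski constraint equations. We also show that
positivity fails without weak coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(\cM,g)$ be a four-dimensional spacetime of signature $(-,+,+,+)$, and
let $\phi$ be a real function on $\cM$. The \emph{Horndeski theories}
\cite{Ho} are the covariant Lagrangian theories of the pair $(g,\phi)$ with
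field equations of second order. We address the question of whether an
isolated system in such a theory has non-negative energy.
Section~\ref{sub:theories} describes the theories, and the answer is given in
Section~\ref{sub:results}.

\subsection{Horndeski theories and weak coupling}\label{sub:theories}
Put $X=-\frac12g(\nabla\phi,\nabla\phi)$ and $\Phi_{ab}=\nabla_a\nabla_b\phi$.
We write $R$ for the scalar curvature and $\Ein$ for the Einstein tensor. In
the parametrization of \cite{DGSZ,KYY}, the Lagrangian is
$R+X-V(\phi)+\mathcal L'$, where
\begin{equation}\label{eq:L}
\begin{aligned}
\mathcal L'={}&G_2+G_3\Box\phi+G_4R+\partial_XG_4\,\delta^{ab}_{cd}\Phi^c_a\Phi^d_b\\
&+G_5\,\Ein^{ab}\Phi_{ab}-\tfrac16\partial_XG_5\,\delta^{abc}_{def}\Phi^d_a\Phi^e_b\Phi^f_c
+\beta(\phi)\mathcal L_{\mathrm{GB}}.
\end{aligned}
\end{equation}
Here $V$, $\beta$ and $G_i=G_i(\phi,X)$ are smooth, $\delta$ is the
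generalized Kronecker delta, and
$\mathcal L_{\mathrm{GB}}=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$. The last term
is listed separately because it corresponds to functions $G_i$ that are
singular at $X=0$. We assume throughout that
\begin{equation}\label{eq:norm}
V\ge0,\qquad G_2=\partial_XG_2=G_3=G_4=G_5=0\quad\text{at }X=0.
\end{equation}
The second condition says that we work in the Einstein frame with a
canonically normalized scalar. If the two-derivative kinetic terms have the
usual signs, it can be arranged by integrations by parts and a redefinition of
the fields; cf.\ \cite{Pa}.

The case $G_2=\dots=G_5=0$ is \emph{Einstein-scalar-Gauss-Bonnet gravity}.
Adding $G_2=\alpha(\phi)X^2$ gives the general parity-invariant effective
theory of $(g,\phi)$ with at most four derivatives \cite{We,KR1}.

Define the symmetric tensor $H$ by
$\delta\int\mathcal L'\,\vol=-\int H^{ab}\delta g_{ab}\,\vol$. The field
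equation for the metric is
\begin{equation}\label{eq:field}
\Ein+H=\tfrac12\big(d\phi\otimes d\phi+(X-V)g\big)+T.
\end{equation}
The term $T$, which may be zero, stands for other matter obeying the dominant
energy condition. We will not use the field equation for $\phi$.

Lengths are measured in the unit set by the couplings. Precisely, we fix a
constant $C_0$ such that, for $|X|\le1$ and all values taken by $\phi$,
\begin{equation}\label{eq:C0}
|\beta'|,\ |\beta''|,\ |\partial_\phi^a\partial_X^bG_i|\le C_0\qquad(a+b\le3).
\end{equation}
The fields are \emph{weakly coupled} on a spacelike hypersurface $\Sigma$ if
the function
\[
w=|\nabla\phi|^2+|\nabla^2\phi|+|\mathrm{Riem}|
\]
is uniformly small there. The norms are those defined by the unit normal of
$\Sigma$, and we only count components that are determined by the initial
data; see \eqref{eq:w}. This is the regime in which \eqref{eq:L} is meaningful
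as an effective theory, and in which Kov\'acs and Reall \cite{KR1,KR2} proved
that the Cauchy problem is well-posed. It allows strong gravitational fields,
such as those of large black holes.

\subsection{Main results and ideas}\label{sub:results}
The tensor $H$ has no sign, and it need not vanish where $d\phi$ does. Hence
$\Ein$ can violate the dominant energy condition however small $w$ is, and the
theorem of Schoen-Yau \cite{SY} and Witten \cite{Wi} does not apply. Its
conclusion is nevertheless true.

\begin{theorem}[Positive energy, simple version]\label{thm:simple}
There exists $\epsilon=\epsilon(C_0)>0$ with the following property. Let
$\Sigma$ be a complete, connected, oriented, asymptotically flat spacelike
hypersurface without boundary in a solution of \eqref{eq:field}, and suppose
that $w\le\epsilon$ on $\Sigma$.
\begin{enumerate}
\item The ADM energy and momentum satisfy $E\ge|P|$.
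\item If $E=0$, then $d\phi=0$ at each point of $\Sigma$, and $\Sigma$ has the
first and second fundamental forms of a slice of Minkowski space.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the complete version. It is stated for initial data,
and it allows arbitrary further ends as well as black hole boundaries. In
particular, it shows that weakly coupled stationary black holes with
stationary scalar hair have positive energy.

The constant $\epsilon$ depends on the theory alone. It does not depend on the
topology or the Sobolev constant of $\Sigma$, or on the volume of the region
where the energy condition fails. No sign is imposed on $\beta$ or on the
$G_i$. Some hypothesis on $w$ is necessary:

\begin{proposition}[Negative energy at strong coupling]\label{prop:neg}
Consider Einstein-scalar-Gauss-Bonnet gravity with $V=0$, $T=0$ and any
non-constant $\beta$. The constraint equations have a smooth time-symmetric
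solution on $\mathbb R^3$ which, outside a ball, is a Schwarzschild slice of
negative mass with constant $\phi$.
\end{proposition}

To explain the proof of Theorem~\ref{thm:simple}, we recall Witten's argument
for $H=0$.
\begin{itemize}
\item[\emph{Step 1.}] A Weyl spinor $\psi$ on $\Sigma$ defines a null vector
field $\xi$. The component of the energy-momentum along $\xi$ is the integral
of $|D\psi|^2-|\Dir\psi|^2+\frac12\Ein(n,\xi)$. Here $n$ is the unit normal,
$D$ is the spacetime connection along $\Sigma$, and $\Dir$ is its Dirac
operator.
\item[\emph{Step 2.}] The scalar field contributes $\frac14|\eta|^2+\frac14V|\psi|^2$
to the integrand, where $\eta$ is the Clifford product of $\nabla\phi$ and $\psi$.
\item[\emph{Step 3.}] One solves $\Dir\psi=0$.
\end{itemize}
We therefore have to bound $\int H(n,\xi)$ by a small multiple of
$\int|D\psi|^2+|\eta|^2$.

There are two obstacles. The first is that $H$ contains products of second
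derivatives of $g$ and $\phi$. This is dealt with by an integration by parts,
which leaves errors of size
$w(|\nabla\phi|^2|\psi|^2+|\nabla\phi||\psi||D\psi|)$. The second obstacle is
more serious: \emph{these errors cannot be absorbed}. Since $\xi$ is null,
$\eta$ does not see the part of $\nabla\phi$ parallel to $\xi$. Physically, a
wave travelling along $\xi$ saturates the dominant energy condition, so there
is no room for a generic correction.

Our main observation is that the Horndeski corrections are not generic. Up to
a divergence,
\begin{equation}\label{eq:intro-null}
H(n,\xi)=O\big(w\,(|D\psi|^2+|\eta|^2)\big)
\end{equation}
for every Weyl spinor $\psi$; see Proposition~\ref{prop:null}. We call this
the \emph{null structure} of the constraints. It depends on the exact
coefficients in \eqref{eq:L}, and the divergence is built from $\psi$ and not
only from $\xi$. To find it, we combine $X$, $\nabla^2\phi$ and the Riemann
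tensor into a single element $\bX$, the curvature of a superconnection in the
formalism of Mathai and Quillen \cite{MQ}. Every Lagrangian \eqref{eq:L} is a
function of $\phi$, $\bX$ and the coframe. This gives a one-line formula for
$H$ (Proposition~\ref{prop:H}), and reduces \eqref{eq:intro-null} to three
spinor identities.

\subsection{Other works on positivity of energy in modified gravity}
Witten's proof was made rigorous by Parker-Taubes \cite{PT}. It was extended
to black holes by Gibbons-Hawking-Horowitz-Perry \cite{GHHP}; see also
Herzlich \cite{He} and Bartnik-Chru\'sciel \cite{BC}. Writing the energy of a
scalar field as the square of a spinor is an idea from supergravity, used by
Boucher \cite{Bo} and Townsend \cite{To}.

The closest earlier results concern Lagrangians $R+K(\phi,X)$, which were
studied with Witten's method by Nozawa-Shiromizu \cite{NS} and
Elder-Joyce-Khoury-Tolley \cite{EJKT}. In that case $H$ contains no second
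derivatives. Gomes-Bertolami \cite{GB} applied the method to Horndeski
theories in order to restrict the coupling functions. By
Theorem~\ref{thm:simple}, positivity at weak coupling requires no restriction
beyond \eqref{eq:norm}. Recently Hafemann-Kontou-Procter \cite{HKP} proved a
positive energy theorem under a weakened energy condition, with applications
to non-minimally coupled and quantum fields. For Einstein-Gauss-Bonnet gravity
in higher dimensions, which has no scalar field, positivity was obtained in
spherical symmetry by Maeda-Nozawa \cite{MN} and for graphs by Ge-Wang-Wu
\cite{GWW}. We know of no earlier positivity theorem for general initial data
in Einstein-scalar-Gauss-Bonnet gravity, or in a generic Horndeski theory.

Weakly coupled asymptotically flat data for the four-derivative theory were
constructed by Kov\'acs \cite{Ko}. A description of Horndeski Lagrangians by
differential forms was given in \cite{EGZ}.

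\subsection{The structure of the paper}
Section~\ref{sec:prelim} sets up the algebra of forms and spinors. In
Section~\ref{sec:data} we compute $H$ and define the class of initial data.
Section~\ref{sec:main} contains the complete version of the main theorem and
its proof, assuming the null structure. Proposition~\ref{prop:neg} is proved
in Section~\ref{sec:neg}, and the null structure is established in
Section~\ref{sec:null}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
All objects are smooth. The constants implicit in $\lesssim$ and $O(\cdot)$
depend only on $C_0$, except in statements about decay at infinity and in
Section~\ref{sec:neg}.

Let $(\Sigma,h)$ be a connected oriented Riemannian $3$-manifold with a
symmetric $2$-tensor $k$ and two functions $\phi,\phi_n$. Equip the bundle
$\cT=\mathbb Rn\oplus T\Sigma$ with the Lorentzian metric $g=(-1)\oplus h$,
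and with the metric connection
\[
D_Yn=k(Y,\cdot)^\sharp,\qquad D_YY'=\nabla^h_YY'+k(Y,Y')n .
\]
Let $\theta$ be the inclusion $T\Sigma\to\cT$, and let $v=\nabla^h\phi-\phi_nn$.
If the data are induced by a spacetime and $\phi_n=n(\phi)$, then
$(\cT,D,\theta,v)$ is the pullback to $\Sigma$ of
$(T\cM,\nabla,\mathrm{id},\nabla\phi)$. We use the same letters for the latter
objects on $\cM$. Norms on $\Sigma$ are taken with the metric $1\oplus h$.

\subsection{Forms with values in the exterior algebra}
This subsection applies both on $\Sigma$ and on $\cM$. A $p$-form with values
in $\Lambda^r\cT$ is said to have \emph{type} $(p,r)$ and parity $p+r$. We
write products by juxtaposition, with the rule that odd elements anticommute.
In particular, $1$-forms anticommute with vectors. Let $e_0,\dots,e_3$ be an
oriented orthonormal frame of $\cT$. We denote by $[A]$ the differential form
which is the coefficient of $e_0e_1e_2e_3$ in $A$.

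The connection $D$ extends to an odd derivation. Let $\iota_v$ be the odd
derivation which vanishes on forms and sends a vector $u$ to $g(v,u)$. With
$D^2e_b=\Omega^a{}_be_a$, we set
\[
\theta=\theta^ae_a,\qquad X=-\tfrac12g(v,v),\qquad \Phi=Dv,\qquad
\Omega=\tfrac12\Omega^{ab}e_ae_b .
\]
These elements are even, of types $(1,1)$, $(0,0)$, $(1,1)$ and $(2,2)$. On
$\Sigma$ we define
\begin{equation}\label{eq:w}
w=|v|^2+|\Phi|+|\Omega|.
\end{equation}
Following \cite{MQ}, we introduce
\[
\bX=X+\Phi-\Omega,\qquad \cD=D-\iota_v .
\]
Let $Q(\phi,\theta,X)$ be a function of three real variables, polynomial in the
second. We use the same letter for the element $Q(\phi,\theta,\bX)$, defined
by Taylor expansion in the nilpotent element $\Phi-\Omega$. Its component of
type $(p,p)$ is denoted by $Q^{(p)}$, and we write
$\dot Q=(\partial_\phi+\partial_\theta)Q$.

\begin{lemma}\label{lem:calc}
We have $[\cD A]=d[A]$ for every $A$. Moreover,
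\[
\cD Q=d\phi\,\dot Q,\qquad \cD(vQ)=(2X+\Phi)Q-v\,d\phi\,\dot Q .
\]
\end{lemma}
\begin{proof}
Since $\Lambda^5\cT=0$, we have $[\iota_vA]=0$, which gives the first claim.
Next,
\[
D\theta=0,\quad D\Omega=0,\quad D\Phi=-\iota_v\Omega,\quad
\iota_v\theta=-d\phi,\quad \iota_v\Phi=dX,\quad \iota_vv=-2X .
\]
Thus $\cD\bX=0$, $\cD\theta=\cD\phi=d\phi$ and $\cD v=2X+\Phi$. Now use the
chain rule.
\end{proof}

\subsection{Spinors}
An oriented $3$-manifold is spin. Let $S=S^+\oplus S^-$ be the bundle of Dirac
spinors of $\cT$ over $\Sigma$. We normalize the Clifford product by
\[
u\circ u'+u'\circ u=-g(u,u'),\qquad\text{so that}\quad v\circ v=X.
\]
The bundle $S$ carries a $D$-parallel indefinite Hermitian form
$(\cdot,\cdot)$, for which vectors act symmetrically and $S^\pm$ are null. The
norm on $S$ is $|\psi|^2=(\psi,\sqrt2\,n\psi)$. We identify $\Lambda\cT$ with
the Clifford bundle in the usual way. The curvature of $S$ is then
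$D^2\psi=-\Omega\psi$.

Let $\psi$ be a section of $S^+$. Everything below holds equally for $S^-$,
with the parities of $S^\pm$ exchanged. Define $\xi$ by
$-g(\xi,u)=(\psi,\sqrt2\,u\psi)$. It is a future null vector with
$-g(\xi,n)=|\psi|^2$. The volume element acts on $S^+$ as a scalar. Hence
there is a universal multiple $\bpsi$ of the functional $(\psi,\cdot)$ such that
\begin{equation}\label{eq:bilinear}
\bpsi A\psi=[\xi A]\qquad\text{for all $A$ of type }(p,3).
\end{equation}
Here the sign rule is in force, with $\psi$ even and $\bpsi$ odd. Put
\[
\eta=v\psi,\qquad \bareta=\bpsi v,\qquad q=|D\psi|^2+|\eta|^2 .
\]
Then $\eta$ is odd, $\bareta$ is even, $|\bareta|\lesssim|\eta|$,
$|D\bpsi|\lesssim|D\psi|$ and $D^2\bpsi=\bpsi\Omega$.

We will use the following relations between the two products. If $m$ has type
$(2,2)$ and $W\in\{\theta,\Phi\}$, then
\begin{gather}
v\circ m+m\circ v=2vm,\qquad \Phi\circ\Omega+\Omega\circ\Phi=2\Phi\Omega,\label{eq:cl1}\\
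\Phi\circ v-v\circ\Phi=dX,\qquad v\circ\Omega-\Omega\circ v=D\Phi,\label{eq:cl2}\\
W\circ\Phi=\Phi\circ W=W\Phi,\qquad \Phi\circ W\circ\Phi=W\Phi^2 .\label{eq:cl3}
\end{gather}
The first line is the formula for the anticommutator of a vector and a
bivector. The second holds because the graded commutator with $v$ is
$-\iota_v$. The third holds because the contractions $\Phi^a\wedge\Phi_a$ and
$\theta^a\wedge\Phi_a=-d(d\phi)$ vanish.

\begin{lemma}\label{lem:bounds}
We have
\[
|X||\psi|\lesssim|v||\eta|,\qquad |\xi v|+|g(v,\xi)|\lesssim|\psi||\eta|,\qquad
|D\xi|\lesssim|\psi||D\psi| .
\]
The vector $Z=g(v,\xi)v+X\xi$ satisfies $|Z|\lesssim|\eta|^2$ and
$g(Z,n)=|\eta|^2$.
\end{lemma}
\begin{proof}
The first bound follows from $X\psi=v\eta$. For a bivector $m$ we have
$2[\xi vm]=\bareta m\psi+\bpsi m\eta$, which bounds $\xi v$. The bounds for
$g(v,\xi)$ and $D\xi$ follow from the definition of $\xi$. Finally,
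$v\circ u\circ v=-g(u,v)v-Xu$ for every vector $u$. Hence $-Z$ is the null
vector defined by the Weyl spinor $\eta$.
\end{proof}

\section{Initial data for Horndeski theories}\label{sec:data}

\subsection{A formula for the field equation}
Define
\[
F(\phi,\theta,X)=\sum_{j=0}^4F_j(\phi,X)\,\theta^j
\]
by requiring that $F_j=\partial_XF_j=0$ at $X=0$, and
\begin{equation}\label{eq:F}
F_4=\tfrac1{24}G_2,\quad \partial_XF_3=\tfrac16G_3,\quad \partial_XF_2=G_4,\quad
\partial_X^2F_1=-G_5,\quad F_0=4\beta X^2 .
\end{equation}
These requirements are compatible by \eqref{eq:norm}.

\begin{proposition}\label{prop:H}
Let $N=\partial_X\dot F$, and let $\cE$ be the component of type $(3,3)$ of
\begin{equation}\label{eq:E}
\partial_\theta F-\cD(vN)=\partial_\theta F-(2X+\Phi)N+v\,d\phi\,\dot N .
\end{equation}
Then on every spacelike hypersurface $\Sigma\subset\cM$, and for every vector $u$,
\begin{equation}\label{eq:Hn}
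2H(n,u)\,\vol_\Sigma=[u\cE].
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1. The Lagrangian}
For four elements of type $(1,1)$, viewed as endomorphisms,
$[A_1A_2A_3A_4]$ is $\vol$ times their contraction with the generalized
Kronecker delta. In such a product, $-\Omega$ fills two slots with
$\frac14R^{ab}{}_{cd}$. Omitting the factor $\vol$, we find
\begin{gather*}
[\theta^4]=24,\quad [\theta^3\Phi]=6\Box\phi,\quad
[\theta^2\Phi^2]=2\delta^{ab}_{cd}\Phi^c_a\Phi^d_b,\quad
[\theta\Phi^3]=\delta^{abc}_{def}\Phi^d_a\Phi^e_b\Phi^f_c,\\
[\theta^2\Omega]=-R,\quad [\theta\Phi\Omega]=\Ein^{ab}\Phi_{ab},\quad
[\Omega^2]=\tfrac14\mathcal L_{\mathrm{GB}}.
\end{gather*}
Expanding $F_j(\phi,\bX)$ and using \eqref{eq:F}, we obtain
$[F]=\mathcal L'\,\vol$.

\step{Step 2. The variation}
Keep $\phi$ and the metric bundle $\cT$ fixed, and vary $\theta$ by
$\kappa=\kappa_{ab}\theta^ae^b$ with $\kappa_{ab}$ symmetric. Then
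$\delta g_{ab}=2\kappa_{ab}$ and $\delta v=-\kappa_{ab}v^ae^b$. The connection
forms vary by $\delta\omega_{ab}=(\nabla_b\kappa_{ac}-\nabla_a\kappa_{bc})\theta^c$.
Put $A=\frac12\delta\omega^{ab}e_ae_b=e^a\nabla_a\kappa$. We have
\[
\delta X=-\iota_v\delta v,\qquad \delta\Phi=D\delta v+\iota_vA,\qquad \delta\Omega=DA,
\]
that is, $\delta\bX=\cD(\delta v-A)$. By Lemma~\ref{lem:calc}, modulo exact forms,
\[
\delta[F]=[\partial_\theta F\,\kappa]-[d\phi\,N(\delta v-A)].
\]

Consider the algebra automorphism $\theta^a\mapsto e^a$, $e^a\mapsto-\theta^a$.
It fixes all elements of type $(4,4)$. It fixes $\theta$, $\Phi$ and $\Omega$,
by the symmetries of the Hessian and of the Riemann tensor. It sends $d\phi$
to $v$, $\delta v$ to $-\iota_v\kappa$, and $A$ to $-D\kappa$. Therefore
\[
[d\phi\,N(\delta v-A)]=[vN\,\cD\kappa]=[\cD(vN)\kappa]-d[vN\kappa].
\]
We conclude that $[\cE\kappa]=-2H^{ab}\kappa_{ab}\,\vol$. By \eqref{eq:E}, the
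automorphism also fixes $\cE$. Hence both sides vanish for antisymmetric
$\kappa$, and the identity holds for all $\kappa$. Taking $e_0=n$ and
$\kappa=\theta^0u$ gives \eqref{eq:Hn}.
\end{proof}

For example, $F=4\beta X^2$ gives
$H^a{}_b=\delta^{acde}_{bfgh}\nabla_c\nabla^f\beta(\phi)\,R_{de}{}^{gh}$, in
agreement with \cite{Pa,Ko}. In general $F$ vanishes to second order at $X=0$.
Hence \eqref{eq:E} implies, on $\Sigma$,
\begin{equation}\label{eq:Esize}
|\cE|\lesssim w^2\qquad\text{when }w\le1 .
\end{equation}

\subsection{Asymptotically flat initial data sets}
The right side of \eqref{eq:Hn} depends only on $(h,k,\phi,\phi_n)$. We take it
as the definition of $H(n,\cdot)$ when no spacetime is given. As usual,
\[
\Ein(n,n)=\tfrac12\big(R_h+(\tr k)^2-|k|^2\big),\qquad
\Ein(n,\cdot)|_{T\Sigma}=\operatorname{div}k-d\tr k .
\]
The covector $T(n,\cdot)$ is then defined by contracting \eqref{eq:field} with
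$n$, where $d\phi$ is read as $g(v,\cdot)$. In the absence of other matter,
the constraint equations are $T(n,\cdot)=0$.

\begin{definition}\label{def:data}
We call $(\Sigma,h,k,\phi,\phi_n)$ an \emph{asymptotically flat initial data
set} if the following conditions hold.
\begin{enumerate}
\item $(\Sigma,h)$ is metrically complete, with compact and possibly empty boundary.
\item $T(n,u)\ge0$ for all future causal $u\in\cT$.
\item $\Sigma$ has a distinguished end, identified with the exterior of a ball
in $\mathbb R^3$, on which $V(\phi)$ and $T(n,\cdot)$ are integrable and
\[
h_{ij}-\delta_{ij},\ \phi-\phi_\infty=O_2(r^{-\tau}),\qquad
k_{ij},\ \phi_n=O_1(r^{-\tau-1}),\qquad \tau>\tfrac12 .
\]
Here $\phi_\infty$ is a constant, and the subscript is the number of
derivatives that obey the corresponding bounds.
\end{enumerate}
\end{definition}

No asymptotic condition is imposed on other ends. By \eqref{eq:Esize},
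$\Ein(n,\cdot)$ is integrable on the distinguished end. The ADM energy and
momentum of that end are therefore well defined:
\[
E=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}(\partial_jh_{ij}-\partial_ih_{jj})\frac{x^i}r,\qquad
P_i=\lim_{r\to\infty}\frac1{8\pi}\int_{S_r}(k_{ij}-h_{ij}\tr k)\frac{x^j}r .
\]

Let $\nu$ be the unit normal of $\partial\Sigma$ pointing into $\Sigma$. On
each component we choose a sign and put $L=\nu\pm n$. The corresponding null
second fundamental form is $\chi(Y,Y')=g(D_YL,Y')$, for $Y,Y'$ tangent to
$\partial\Sigma$.

\section{The positive energy theorem}\label{sec:main}

\begin{theorem}[Positive energy, complete version]\label{thm:main}
Assume \eqref{eq:norm} and \eqref{eq:C0}. There are constants
$\epsilon\in(0,1]$ and $C_*$, depending only on $C_0$, for which the following
holds. Consider an asymptotically flat initial data set with $w\le\epsilon$.
Suppose that each component of $\partial\Sigma$ satisfies one of two conditions.
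\begin{itemize}
\item[(H)] It is a horizon in equilibrium: $\chi=0$ and $g(v,L)=0$.
\item[(T)] It is trapped with a margin: for some $\rho\ge\epsilon^{-1/2}$ we
have $\tr\chi\le-C_*\rho^{-3}$, and the component has a smooth geodesic collar
$\{0\le s\le\rho\}$ on which $|\Delta_hs|+|k|\le\rho^{-1}$ and $w\le\rho^{-2}$.
These collars are disjoint from each other and from the rest of $\partial\Sigma$.
\end{itemize}
Then:
\begin{enumerate}
\item $E\ge|P|$.
\item If $E=0$, then $\partial\Sigma=\emptyset$, the quantities $v$, $V(\phi)$
and $T(n,\cdot)$ vanish, and $(\Sigma,h,k)$ is an entire spacelike graph in
Minkowski space.
\item If $E=|P|$, then $H(n,\cdot)\equiv0$, so that $(h,k)$ satisfies the
dominant energy condition.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (H) holds on any cross-section of a Killing horizon whose generator
preserves $\phi$. Condition (T) is meant for dynamical black holes. Its margin
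is smaller than the natural size $\rho^{-1}$ of $\tr\chi$ by a factor
$O(\epsilon)$. We make no claim about general marginally trapped boundaries.
Statement (3) reduces the case $E=|P|$ to general relativity, where the
rigidity theorem of Beig-Chru\'sciel \cite{BeC} gives $E=0$ under its own
asymptotic hypotheses.
\end{remark}

\subsection{Witten's identity}
Let $\Dir=\sqrt2\sum_{i=1}^3e_iD_{e_i}$, where $e_1,e_2,e_3$ is an orthonormal
frame of $T\Sigma$. A \emph{test spinor} is a section $\psi$ of $S^+$ or of
$S^-$ with three properties: $L\psi=0$ on $\partial\Sigma$; far out in the
distinguished end, $\psi$ equals a constant $\psi_\infty$ in the
orthonormalized coordinate frame; and $\psi$ vanishes outside the union of
this end and a compact set. We allow $\psi_\infty=0$.

The following facts are standard, and require no energy condition. See
\cite{Wi,PT,GHHP,He,BC} for (1), and \cite{BC,BB} for (2).

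\begin{proposition}\label{prop:witten}
\begin{enumerate}
\item For every test spinor,
\[
\int_\Sigma|D\psi|^2-|\Dir\psi|^2+\tfrac12\Ein(n,\xi)
=4\pi\big(E|\psi_\infty|^2+P_i\xi^i_\infty\big)+\tfrac12\int_{\partial\Sigma}\tr\chi\,|\psi|^2 .
\]
\item The operator $\Dir$ exchanges $S^+$ and $S^-$ and is formally
self-adjoint, and the boundary condition $L\psi=0$ is elliptic and
self-adjoint. In particular, suppose that $\sigma\in L^2(S^-)$ is orthogonal
to $\Dir\psi$ for all compactly supported test spinors $\psi$ in $S^+$. Then
$\sigma$ is smooth up to the boundary, $\Dir\sigma=0$, and $L\sigma=0$ on
$\partial\Sigma$.
\end{enumerate}
\end{proposition}

By \eqref{eq:field} and Lemma~\ref{lem:bounds}, the curvature term in (1) is
\begin{equation}\label{eq:Einxi}
\tfrac12\Ein(n,\xi)=\tfrac14|\eta|^2+\tfrac14V|\psi|^2+\tfrac12T(n,\xi)-\tfrac12H(n,\xi).
\end{equation}

\subsection{The null structure and a coercive estimate}
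We call a $2$-form on $\Sigma$ \emph{admissible} if it is a linear combination of
\begin{equation}\label{eq:adm}
X[\xi v\theta^2],\quad [\xi v\theta\Phi],\quad [\xi v\Phi^2],\quad [\xi v\Omega],\quad
D\bpsi\,v\,D\psi,\quad \bareta\,W\,D\eta,\quad D\bareta\,W\eta,
\end{equation}
where $W\in\{\theta,\Phi\}$, with coefficients that are smooth functions of
size $O(1)$. If $w\le1$, an admissible form $B$ obeys
\begin{equation}\label{eq:Bsize}
|B|\lesssim|v|\big(w|\psi|^2+|D\psi|^2\big).
\end{equation}

\begin{proposition}[Null structure]\label{prop:null}
Suppose that $w\le1$. For every section $\psi$ of $S^+$ or $S^-$ there is an
admissible $2$-form $B$ such that, pointwise on $\Sigma$,
\[
[\xi\cE]=dB+O(wq).
\]
\end{proposition}

The proof is given in Section~\ref{sec:null}. Here we use it to absorb the
last term of \eqref{eq:Einxi}.

\begin{lemma}\label{lem:coercive}
For suitable $\epsilon$ and $C_*$, under the hypotheses of
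Theorem~\ref{thm:main}, every test spinor satisfies
\begin{equation}\label{eq:coercive}
\int_\Sigma\tfrac18q+\tfrac14V|\psi|^2+\tfrac12T(n,\xi)
\le4\pi\big(E|\psi_\infty|^2+P_i\xi^i_\infty\big)+\int_\Sigma|\Dir\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be given by Proposition~\ref{prop:null}.

\step{Step 1. Infinity and components of type (H)}
By \eqref{eq:Bsize} we have $B=O(r^{-3-2\tau})$ in the distinguished end, so
$B$ has no flux at infinity.

We claim that the pullback of $B$ to a component of type (H) vanishes. Since
$L$ is null, the kernel $\mathcal K$ of $L$ on $S$ equals its image. Thus
$(\cdot,\cdot)$ vanishes on $\mathcal K$. Vectors in $L^\perp$ anticommute
with $L$, and so preserve $\mathcal K$. As $\chi=0$, the tangential derivatives
of $L$ are parallel to $L$. Hence tangential differentiation preserves
$\mathcal K$ and $L^\perp$. Now $v\in L^\perp$, so the pullbacks of $\theta$
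and $\Phi$ take values in $L^\perp$. The pullback of $\Omega$ acts as $-D^2$,
and so preserves $\mathcal K$ as well. Since $\psi\in\mathcal K$, it follows
from \eqref{eq:bilinear} and \eqref{eq:cl1} that each form in \eqref{eq:adm}
is a sum of pairings of $\mathcal K$-valued forms. This proves the claim.

\step{Step 2. Components of type (T)}
Choose a cutoff $0\le f\le1$ that vanishes on these components, equals $1$
outside their collars, and satisfies $|df|\lesssim\rho^{-1}$ on each collar.
By Stokes' theorem and Step 1,
\[
\int_\Sigma[\xi\cE]=\int_\Sigma(1-f)[\xi\cE]-\int_\Sigma df\wedge B+O\Big(\epsilon\int_\Sigma q\Big).
\]
By \eqref{eq:Esize} and \eqref{eq:Bsize}, the first two integrands are
$O(\rho^{-4}|\psi|^2+\rho^{-2}|D\psi|^2)$ on the collar $U$ of a component
$\Gamma$. The area elements of the level sets of $s$ are comparable, since
$|\Delta_hs|\le\rho^{-1}$. Also $|\partial_s|\psi||\lesssim|D\psi|+\rho^{-1}|\psi|$,
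since $|k|\le\rho^{-1}$. Integration along normal geodesics gives
\[
\int_U|\psi|^2\lesssim\rho\int_\Gamma|\psi|^2+\rho^2\int_U|D\psi|^2 .
\]
As $\rho^{-2}\le\epsilon$, we arrive at
\[
\Big|\int_\Sigma\tfrac12H(n,\xi)\Big|\le C_1\epsilon\int_\Sigma q
+C_1\sum_\Gamma\rho^{-3}\int_\Gamma|\psi|^2,\qquad C_1=C_1(C_0)\ge1.
\]
Take $\epsilon=1/(8C_1)$ and $C_*=2C_1$. Then \eqref{eq:coercive} follows from
Proposition~\ref{prop:witten}(1) and \eqref{eq:Einxi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first note a property of parallel sections $\sigma$ of $S$ or $\cT$. They
obey $|d|\sigma||\lesssim|k||\sigma|$, and $|k|$ is uniformly integrable along
the rays of the distinguished end. Hence a non-zero parallel section has norm
bounded above and away from zero on that end.

\step{Step 1. Density of the range of $\Dir$}
Let $\sigma$ be as in Proposition~\ref{prop:witten}(2). By completeness there
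are compactly supported cutoffs $f_j$, equal to $1$ on an exhaustion of
$\Sigma$, with $|df_j|\le1/j$. Applying \eqref{eq:coercive} to $f_j\sigma$, we get
\[
\int_\Sigma|D(f_j\sigma)|^2\le8j^{-2}\int_\Sigma|\sigma|^2 .
\]
Thus $\sigma$ is parallel. Since it lies in $L^2$, it vanishes. Therefore the
spinors $\Dir\psi$, where $\psi$ ranges over the compactly supported test
spinors in $S^+$, are dense in $L^2(S^-)$.

\step{Step 2. The inequality}
Let $\psi_0$ be a test spinor in $S^+$ with $|\psi_\infty|=1$. Since
$\tau>\frac12$, we have $D\psi_0\in L^2$. By Step 1 there are test spinors
$\psi_j$, equal to $\psi_0$ outside compact sets, with $\Dir\psi_j\to0$ in
$L^2$. Then \eqref{eq:coercive} gives $E+P_i\xi_\infty^i\ge0$. The spatial
part of $\xi_\infty$ can be any unit vector, so (1) follows.

\step{Step 3. Parallel spinors in the case of equality}
Suppose that $E+P_i\xi^i_\infty=0$. Then the left side of \eqref{eq:coercive}
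tends to zero along $\psi_j$. Since $k=o(r^{-1})$, Hardy's inequality gives,
for large $r_0$,
\[
\int_{r>r_0}r^{-2}|\sigma|^2\lesssim\int_{r>r_0}|D\sigma|^2
\]
for all compactly supported spinors $\sigma$ on $\Sigma$. As $\Sigma$ is
connected, $\|D\sigma\|_{L^2}$ then controls the $H^1$ norm of $\sigma$ on each
compact set. Hence $\psi_j$ converges in $H^1_{\mathrm{loc}}$ to a spinor
$\psi$ with
\begin{equation}\label{eq:parallel}
D\psi=0,\qquad v\psi=0,\qquad V|\psi|^2=T(n,\xi)=0,\qquad L\psi|_{\partial\Sigma}=0 .
\end{equation}
On the end we have $r^{-1}(\psi-\psi_0)\in L^2$ but $r^{-1}\psi_0\notin L^2$.
So $\psi$ is non-zero, and being parallel it vanishes nowhere.

\step{Step 4. The case $E=0$}
Now $P=0$, and Step 3 applies to every $\psi_\infty$. The resulting spinors
span $S^+$ at each point. A non-zero real vector or bivector cannot annihilate
all of $S^+$. Thus \eqref{eq:parallel} gives $\partial\Sigma=\emptyset$, $v=0$
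and $\Omega=0$. The corresponding vectors $\xi$ are parallel and span $\cT$.
Hence $V(\phi)=0$ and $T(n,\cdot)=0$, and $\cT$ has a global parallel
orthonormal frame.

In this frame $d\theta^a=0$. So $\sum_{i=1}^3(\theta^i)^2=h+(\theta^0)^2$ is a
complete flat metric. It is comparable to $h$ on the distinguished end, and so
has cubic volume growth. It is therefore isometric to Euclidean $\mathbb R^3$.
Writing $\theta^a=dx^a$, the map $(x^0,\dots,x^3)$ embeds $\Sigma$ in
Minkowski space as an entire graph with fundamental forms $h$ and $k$. This
proves (2).

\step{Step 5. The case $E=|P|$}
Step 3 provides one spinor satisfying \eqref{eq:parallel}. By
Lemma~\ref{lem:bounds} we have $\xi v=0$, so $v=\lambda\xi$ for a function
$\lambda$. Thus $X=0$ and $\Phi=d\lambda\,\xi$. Moreover $\Omega\psi=0$ and
$\bpsi\Omega=0$. By \eqref{eq:bilinear} this gives $[\xi u\Omega]=0$ for every
vector $u$, that is, $\xi\Omega=0$. Since $\Omega^2=0$ on a $3$-manifold, we
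conclude that
\[
\bX^2=\Phi\bX=v\bX=0.
\]
But $\partial_\theta F$ is divisible by $\bX^2$, while $N$ and $\dot N$ are
divisible by $\bX$. Hence $\cE=0$ by \eqref{eq:E}, which proves (3). \qed

\medskip
Theorem~\ref{thm:simple} is the case $\partial\Sigma=\emptyset$.

\section{Negative energy at strong coupling}\label{sec:neg}
In this section we prove Proposition~\ref{prop:neg}. Fix $\phi_0$ with
$\beta'(\phi_0)\neq0$. If $(h,\phi)$ solves the time-symmetric constraints
with coupling $\lambda\beta$, then $(\lambda^{-1}h,\phi)$ solves them with
coupling $\beta$. We may therefore replace $\beta$ by $\lambda\beta$, with
$\lambda$ large.

We take $k=0$, $\phi_n=0$, $\phi=\phi(r)$ and
\[
h=a^{-2}dr^2+r^2g_{\mathbb S^2},\qquad a=\big(1-m(r)/r\big)^{1/2}.
\]
The momentum constraint holds trivially. We have $\Ein(n,n)=m_r/r^2$. By
Proposition~\ref{prop:H},
$H(n,n)=4\lambda\operatorname{div}\big(\Ein_h\nabla\beta(\phi)\big)$, where the
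Einstein tensor $\Ein_h$ of $h$ has radial eigenvalue $-m/r^3$. The
Hamiltonian constraint thus reads
\begin{equation}\label{eq:ode}
m_r-a\,y_r=\tfrac14r^2a^2\phi_r^2,\qquad y=\frac{4\lambda\,a\,m\,\beta'(\phi)\phi_r}r .
\end{equation}
We first prescribe $m$ and solve for $\phi$, and then reverse their roles.

\step{Step 1. The interior}
Choose a smooth function $m$ on $[0,32]$ which equals $-r^3$ near $0$,
decreases to $-16$ on $[0,1]$, is constant on $[1,16]$, and increases to $-1$
on $[16,32]$. Put $y_0(r)=\int_0^rm_r/a$. We have $a\ge|m|^{1/2}$ on $[0,1]$
and $a\le\sqrt2$ on $[16,32]$. Hence
\[
-8\le y_0(1)<0,\qquad y_0(32)\ge-8+15/\sqrt2>0 .
\]
In terms of $z=y/r^3$, we solve \eqref{eq:ode} in the form
\[
\phi_r=\frac{r^4z}{4\lambda\,a\,m\,\beta'(\phi)},\qquad \phi(0)=\phi_0,\qquad
z=\frac{y_0}{r^3}-\frac1{4r^3}\int_0^rs^2a\,\phi_r^2\,ds .
\]
Since $|m|\gtrsim r^3$, for large $\lambda$ the contraction principle gives a
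continuous solution $(\phi,z)$ on $[0,32]$. It satisfies
$\phi-\phi_0=O(\lambda^{-1})$ and $y-y_0=O(\lambda^{-2})$.

The solution is smooth at the center. Indeed, near $0$ and in the variable
$t=r^2$, the derivative $d\phi/dt$ is a smooth function of $(t,\phi,z)$. Also,
$z$ is the sum of a smooth function of $t$ and a term
$t^{-3/2}\int_0^ts^{3/2}Y(s,\phi,z)\,ds$ with $Y$ smooth. This integral
operator gains one derivative, so $\phi$ and $z$ are smooth in $t$ by
induction.

Fix $\lambda$ so large that $y(1)<0<y(32)$. Then there is $r_1\in(1,32)$ with
$\phi_r(r_1)=0$ and $m(r_1)\le-1$.

\step{Step 2. The exterior}
Let $f$ be a smooth function equal to $1$ near $(-\infty,0]$ and to $0$ on
$[1,\infty)$. For $r\ge r_1$ we replace $\phi_r$ by $f((r-r_1)/\delta)\phi_r$,
with $\delta$ small. On $[r_1,r_1+\delta]$ the new function obeys
$\phi_r=O(\delta)$ and $\phi_{rr}=O(1)$. Now regard \eqref{eq:ode} as an
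equation for $m$. The coefficient of $m_r$ is $1+O(\delta)$ and the other
terms are bounded. Thus the solution exists on this interval, agrees with the
previous one near $r_1$, and changes by $O(\delta)$. For $r\ge r_1+\delta$,
both $\phi$ and $m$ are constant. The metric there is Schwarzschild with mass
$m/2<0$. \qed

\section{Proof of the null structure}\label{sec:null}
It remains to prove Proposition~\ref{prop:null}. We work on $\Sigma$ and assume
$w\le1$. A $3$-form is called \emph{negligible} if it is $O(wq)$. We write
$\omega\sim\omega'$ if $\omega-\omega'$ is the sum of a negligible form and the
differential of an admissible form. Our goal is $[\xi\cE]\sim0$.

We abbreviate
\[
a(m)=[\xi m],\qquad b(m)=[D\xi\,v\,m],\qquad p(m)=d\phi\wedge[\xi vm].
\]
Here $m$ has type $(3,3)$ in the first expression and type $(2,2)$ in the
other two. By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:negl}
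X^2a(m),\quad Xb(m),\quad Xp(m)\qquad\text{are negligible if }m=O(1).
\end{equation}
Throughout, $c=c(\phi)$ is any function with $|c|+|c'|\lesssim1$.

\subsection{Reduction to three identities}
Let $Q(\phi,\theta,X)$ vanish at $X=0$, with bounded derivatives. Then
$Q^{(3)}=O(w)$, and $[\xi vQ]$ is admissible. Lemma~\ref{lem:calc} gives
\[
d[\xi vQ]=[D\xi\,vQ]-g(v,\xi)[vQ]-[\xi\,\cD(vQ)].
\]
We substitute $g(v,\xi)v=Z-X\xi$. The term $[ZQ]$ is negligible by
Lemma~\ref{lem:bounds}, and so
\begin{equation}\label{eq:ibp}
[\xi\,\cD(vQ)]\sim b(Q^{(2)})+Xa(Q^{(3)}).
\end{equation}
Expanding the left side with Lemma~\ref{lem:calc}, we obtain
\[
b(Q^{(2)})+p(\dot Q^{(2)})\sim Xa(Q^{(3)})+a(\Phi Q^{(2)}).
\]
Apply this to $Q=c\,\theta^2X$, $Q=c\,\theta X^2$ and $Q=cX^2$. The components
of $\bX^2$ of types $(1,1)$, $(2,2)$ and $(3,3)$ are $2X\Phi$,
$\Phi^2-2X\Omega$ and $-2\Phi\Omega$. In view of \eqref{eq:negl}, the three
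choices give, respectively,
\begin{align}
c\,p(\theta\Phi)&\sim cXa(\theta^2\Phi),\label{eq:e1}\\
c\,p(\Phi^2)&\sim3cXa(\theta\Phi^2),\label{eq:e2}\\
c'p(\Phi^2)&\sim c\big(a(\Phi^3)-b(\Phi^2)-4Xa(\Phi\Omega)\big).\label{eq:e3}
\end{align}

Next we apply \eqref{eq:ibp} to $Q=N$. By \eqref{eq:E},
\[
[\xi\cE]\sim a\big((\partial_\theta F)^{(3)}-X(\partial_X\partial_\theta F)^{(3)}\big)
-Xa\big((\partial_X\partial_\phi F)^{(3)}\big)-b(N^{(2)}).
\]
The three arguments are polynomials in $\theta,\Phi,\Omega$, with coefficients
depending on $(\phi,X)$. If we set $X=0$ in these coefficients, the first
argument changes by $O(X^2)$ and the other two change by $O(X)$. This uses only
the derivatives listed in \eqref{eq:C0}. By \eqref{eq:negl}, the errors are
negligible.

Put $c_1=\frac12\partial_XG_4(\phi,0)$ and $c_2=-\frac16\partial_XG_5(\phi,0)$.
Then $F_2=c_1X^2+O(X^3)$ and $F_1=c_2X^3+O(X^4)$. At $X=0$ we therefore have
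\begin{align*}
(\partial_\theta F)^{(3)}&=2c_1\theta\Phi^2+c_2\Phi^3,\\
(\partial_X\partial_\phi F)^{(3)}&=2c_1'\theta^2\Phi+3c_2'\theta\Phi^2,\\
N^{(2)}&=4c_1\theta\Phi+3c_2\Phi^2-8\beta'\Omega .
\end{align*}
Collecting terms,
\begin{align*}
[\xi\cE]\sim{}&8\beta'b(\Omega)
+2\Big(c_1\big(a(\theta\Phi^2)-2b(\theta\Phi)\big)-c_1'Xa(\theta^2\Phi)\Big)\\
&+\Big(c_2\big(a(\Phi^3)-3b(\Phi^2)\big)-3c_2'Xa(\theta\Phi^2)\Big).
\end{align*}
The functions $c_1,c_2$ have two bounded derivatives, so we may use
\eqref{eq:e1} with $c=c_1'$ and \eqref{eq:e2} with $c=c_2'$.
Proposition~\ref{prop:null} is then a consequence of the following lemma.

\begin{lemma}\label{lem:three}
We have
\begin{align}
c\,b(\Omega)&\sim0,\label{eq:s1}\\
c\big(a(\theta\Phi^2)-2b(\theta\Phi)\big)&\sim c'p(\theta\Phi),\label{eq:s2}\\
c\big(a(\Phi^3)-3b(\Phi^2)\big)&\sim c'p(\Phi^2).\label{eq:s3}
\end{align}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:three}}
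Let $m$ have type $(2,2)$. Differentiating \eqref{eq:bilinear} with the odd
element $A=vm$, and cancelling the terms that contain $DA$, we find
$b(m)=D\bpsi\,A\psi+\bpsi A\,D\psi$. Now insert $2A=v\circ m+m\circ v$. If
$m=O(w)$, the terms $D\bpsi\,m\eta$ and $\bareta\,m\,D\psi$ are negligible.
Hence
\begin{equation}\label{eq:b}
2b(m)=D\bpsi\,(v\circ m)\psi+\bpsi(m\circ v)D\psi+O(wq).
\end{equation}

\step{Step 1. Proof of \eqref{eq:s1}}
Take $m=\Omega$ in \eqref{eq:b}, and recall that $\Omega\psi=-D^2\psi$ and
$\bpsi\Omega=D^2\bpsi$. Up to negligible terms,
\[
2b(\Omega)=D^2\bpsi\,v\,D\psi-D\bpsi\,v\,D^2\psi
=d(D\bpsi\,v\,D\psi)-D\bpsi\,\Phi\,D\psi .
\]
The last term is negligible, and so is $c'd\phi\wedge D\bpsi\,v\,D\psi$. This
gives \eqref{eq:s1}.

\step{Step 2. A $2$-form built from $\eta$}
Let $W\in\{\theta,\Phi\}$. We have
\begin{equation}\label{eq:Deta}
D\eta=\Phi\psi-vD\psi,\qquad D\bareta=D\bpsi\,v-\bpsi\Phi .
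\end{equation}
Multiply out $D\bareta\,W D\eta$. The term containing both $D\bpsi$ and $D\psi$
is $O(|v|^2|D\psi|^2)$. By \eqref{eq:cl3}, \eqref{eq:bilinear} and
\eqref{eq:b}, the other three terms give
\[
D\bareta\,W D\eta=2b(W\Phi)-a(W\Phi^2)+O(wq).
\]
Consider the admissible form
\[
B_W=\tfrac12\big(\bareta\,W D\eta-D\bareta\,W\eta\big).
\]
Since $D^2\eta$ and $D^2\bareta$ are $O(w|\eta|)$, we have
\begin{equation}\label{eq:dB}
dB_W=2b(W\Phi)-a(W\Phi^2)+\tfrac12\big(\bareta\,(DW)D\eta+D\bareta\,(DW)\eta\big)+O(wq).
\end{equation}
On the other hand, \eqref{eq:Deta}, \eqref{eq:cl3} and \eqref{eq:cl1} give
$B_W=[\xi vW\Phi]+O(|v|q)$. Thus
\begin{equation}\label{eq:dphiB}
d\phi\wedge B_W=p(W\Phi)+O(wq).
\end{equation}

\step{Step 3. Proof of \eqref{eq:s2}}
Take $W=\theta$, so that $DW=0$. By \eqref{eq:dB} and \eqref{eq:dphiB},
\[
d(cB_\theta)=c\big(2b(\theta\Phi)-a(\theta\Phi^2)\big)+c'p(\theta\Phi)+O(wq),
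\]
which is \eqref{eq:s2}.

\step{Step 4. Proof of \eqref{eq:s3}}
Take $W=\Phi$. By \eqref{eq:cl2}, $DW=v\circ\Omega-\Omega\circ v$. In the
bracket in \eqref{eq:dB} we may replace $D\eta$ by $\Phi\psi$ and $D\bareta$ by
$-\bpsi\Phi$, with negligible errors. We then use $\bareta v=X\bpsi$ and
$v\eta=X\psi$, and commute $v$ past $\Phi$ by \eqref{eq:cl2}. Terms containing
both $\bareta$ and $\eta$ are negligible. The result is
\begin{align*}
\bareta\,(D\Phi)D\eta&=X\,\bpsi(\Omega\circ\Phi)\psi+dX\wedge\bareta\,\Omega\psi+O(wq),\\
D\bareta\,(D\Phi)\eta&=X\,\bpsi(\Phi\circ\Omega)\psi+dX\wedge\bpsi\,\Omega\eta+O(wq).
\end{align*}
By \eqref{eq:cl1}, half the sum of these is
$Xa(\Phi\Omega)+dX\wedge[\xi v\Omega]+O(wq)$. Moreover,
\[
d\big(X[\xi v\Omega]\big)=dX\wedge[\xi v\Omega]+Xb(\Omega)-Xa(\Phi\Omega).
\]
Let $B'=B_\Phi-X[\xi v\Omega]$. Using \eqref{eq:dB}, \eqref{eq:dphiB} and
\eqref{eq:negl}, we get
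\[
dB'=2b(\Phi^2)-a(\Phi^3)+2Xa(\Phi\Omega)+O(wq),\qquad
d\phi\wedge B'=p(\Phi^2)+O(wq).
\]
Differentiating the admissible form $cB'$ now gives
\[
c\big(a(\Phi^3)-2b(\Phi^2)-2Xa(\Phi\Omega)\big)\sim c'p(\Phi^2).
\]
Twice this relation minus \eqref{eq:e3} is \eqref{eq:s3}. This proves
Lemma~\ref{lem:three}, and with it Proposition~\ref{prop:null} and
Theorem~\ref{thm:main}. \qed

\end{document}
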